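\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label={(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sq}{^{\square}}
\renewcommand{\bar}{\overline}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

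\title[HCF of induced metrics]{Hermitian curvature flow of induced metrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper we give a short coordinate-free proof of a theorem of Ustinovskiy: on a complex homogeneous manifold the Hermitian curvature flow (HCF) preserves the class of \emph{induced metrics} and acts on it through the ODE $\pd_t h=h^\#$. We take the Hermitian square of the identity defining the torsion and sum it over a generating family of holomorphic vector fields. The mixed terms vanish because the metric is parallel, and the remaining terms are exactly those in the equation of the flow.
\end{abstract}
\maketitle


\section{Introduction}\label{sec:intro}

The Ricci flow keeps a K\"ahler metric K\"ahler, but it need not keep a Hermitian metric Hermitian. Streets and Tian~\cite{st-ti-11} proposed to replace it in the non-K\"ahler setting by a family of parabolic flows built from the curvature $\Omega$ and the torsion $T$ of the Chern connection. Within this family Ustinovskiy~\cite{us-16} found a flow which preserves Griffiths non-negativity on compact manifolds:
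\begin{equation}\label{eq:HCF}
\pd_t g_{i\bar j}=-S_{i\bar j}-Q_{i\bar j},\qquad
S_{i\bar j}=g^{m\bar n}\Omega_{m\bar n i\bar j},\qquad
Q_{i\bar j}=\frac12 g^{m\bar n}g^{p\bar q}T_{mp\bar j}T_{\bar n\,\bar q i}.
\end{equation}
Throughout the paper ``the HCF'' means equation~\eqref{eq:HCF}.

Let $M=G/H$ be a complex homogeneous manifold, compact or not. Each tangent space of $M$ is a quotient of the Lie algebra $\mf g$ of $G$, so a Hermitian metric $h^{-1}$ on $\mf g$ gives rise to an \emph{induced} metric on $M$. Such metrics are usually not $G$-invariant. Nevertheless, the main theorem of~\cite{us-17} asserts that they stay induced along the HCF, and that $h$ evolves by
\[
\pd_t h=h^\#,
\]
where $\#$ is a quadratic operation determined by the bracket of $\mf g$ alone. For $M=G$ the resulting dynamics was studied further by Pujia~\cite{pu-20} and Stanfield~\cite{sta-20,sta-21}. Our aim is to give a simpler proof of this theorem in its full generality (see Theorem~\ref{thm:ODE}).

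The theorem rests on a formula for $\Theta=S+Q$ in terms of Lie brackets~\cite[Prop.\,3.5]{us-17}. Its original proof has two stages.
\begin{enumerate}
\item The curvature, the torsion and the square of the torsion are expanded in coordinates through the derivatives of the inverse metric. After a cancellation this yields
\begin{equation}\label{eq:coord}
\Theta^{i\bar j}=g^{m\bar n}\pd_m\pd_{\bar n}g^{i\bar j}-\pd_m g^{i\bar n}\pd_{\bar n}g^{m\bar j}.
\end{equation}
\item The components of an induced metric are substituted into~\eqref{eq:coord}, and the terms are regrouped into commutators.
\end{enumerate}
The regrouping in (ii) had also appeared in string theory, in the work of Losev, Marshakov and Zeitlin~\cite[Appendix~A]{lo-ma-ze-06}. For $M=G$ one can compute in an invariant unitary frame instead, see~\cite{la-pu-ve-18} and~\cite[\S 2]{sta-21}, but in that case the Chern connection is flat and the term $S$ is absent.

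We use neither stage. For a vector $v$ put $v\sq:=v\otimes\bar v$. The inverse of an induced metric is a sum of squares of holomorphic vector fields, $g^{-1}=\sum_\alpha s_\alpha\sq$, and by the definition of the torsion
\begin{equation}\label{eq:bracket}
[s_\alpha,s_\beta]=\n_{s_\alpha}s_\beta-\n_{s_\beta}s_\alpha-T(s_\alpha,s_\beta).
\end{equation}
Our observation is that $\n g=0$ makes the three terms on the right \emph{mutually orthogonal}, in the sense that their mixed products vanish after summation over $\alpha$ and $\beta$. Their squares sum to $S$, $S$ and $2Q$ (with raised indices), so the required formula is a Pythagorean identity:
\[
\sum_{\alpha,\beta}[s_\alpha,s_\beta]\sq=S+S+2Q.
\]
The connection and the torsion are never computed, and the orthogonality needs no coordinates, special frames or second fundamental forms. The identity also explains the coefficient $\frac12$ in~\eqref{eq:HCF}: the connection occurs twice in~\eqref{eq:bracket} and the torsion once.

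The statements of Proposition~\ref{prop:Theta} and Theorem~\ref{thm:ODE} belong to Ustinovskiy; what we contribute is the orthogonality argument. Section~\ref{sec:hcf} fixes the conventions, Section~\ref{sec:induced} contains this argument, and in Sections~\ref{sec:sharp} and~\ref{sec:ODE} we recall the operation $\#$ and deduce the theorem. The proofs do not rely on any of the cited results.


\section{Chern connection and the HCF}\label{sec:hcf}

This section contains only definitions and their immediate consequences.

Given a complex vector space $V$, let $\Sym^{1,1}(V)\subset V\otimes\bar V$ be the space of Hermitian forms on $V^*$. For $v\in V$ we write
\[
v\sq:=v\otimes\bar v\in\Sym^{1,1}(V).
\]
A positive definite $h\in\Sym^{1,1}(V)$ is dual to a Hermitian metric $h^{-1}$ on $V$, and $h=\sum_\alpha e_\alpha\sq$ for every $h^{-1}$-orthonormal basis $\{e_\alpha\}$.

Let $(M,g)$ be a Hermitian manifold with holomorphic tangent bundle $TM=T^{1,0}M$. Its \emph{Chern connection} $\n$ preserves the metric and the complex structure and satisfies $\n^{0,1}=\bar\pd$. It is extended complex linearly, so that $\n_{\bar X}\bar Y=\bar{\n_XY}$. The torsion and the curvature are
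\[
T(X,Y)=\n_XY-\n_YX-[X,Y],\qquad
\Omega(X,Y)=\n_X\n_Y-\n_Y\n_X-\n_{[X,Y]},
\]
with components $T_{mp\bar j}=g_{i\bar j}T^i_{mp}$ and $\Omega_{m\bar n p\bar j}=g_{i\bar j}\Omega^i_{m\bar n p}$. If $\xi$ and $\eta$ are holomorphic vector fields, then $\n_{\bar\xi}\eta=0$ and $[\xi,\bar\xi]=0$. Hence
\begin{equation}\label{eq:holomorphic}
\n_\xi\bar\eta=0,\qquad \n_{\bar\xi}\n_\xi\eta=-\Omega(\xi,\bar\xi)\eta.
\end{equation}

From now on we raise both indices of $S$ and $Q$ by the rule $B^{i\bar j}=g^{i\bar l}g^{k\bar j}B_{k\bar l}$. Thus, like $g^{-1}$, they are sections of $\Sym^{1,1}(TM)$:
\begin{equation}\label{eq:raised}
S^{i\bar j}=g^{m\bar n}g^{p\bar j}\,\Omega^i_{m\bar n p},\qquad
2Q^{i\bar j}=g^{m\bar n}g^{p\bar q}\,T^i_{mp}\bar{T^j_{nq}}.
\end{equation}
Following~\cite{us-17}, we call $\Theta(g):=S+Q$ the \emph{torsion-twisted Chern-Ricci form}. Since $\pd_tg^{i\bar j}=-g^{i\bar l}g^{k\bar j}\pd_tg_{k\bar l}$, a family of Hermitian metrics solves~\eqref{eq:HCF} if and only if
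\begin{equation}\label{eq:HCF_inverse}
\pd_t(g^{-1})=\Theta(g).
\end{equation}


\section{Torsion-twisted Chern-Ricci form of an induced metric}\label{sec:induced}

Let $V$ be a finite-dimensional complex vector space with a linear map $\ev$ to the space of holomorphic vector fields on $M$. Assume that the evaluation $\ev_x\colon V\to T_xM$ is onto for every $x\in M$. We use the same symbol $\ev$ for the map $v\otimes\bar w\mapsto\ev(v)\otimes\bar{\ev(w)}$.

\begin{definition}
Let $h\in\Sym^{1,1}(V)$ be positive definite. The \emph{induced metric} $g=\ev_*(h^{-1})$ is the Hermitian metric on $M$ for which every map $\ev_x\colon\bigl((\ker\ev_x)^\perp,h^{-1}\bigr)\to(T_xM,g)$ is an isometry. We write $\mc M^{\rm ind}(M)$ for the set of these metrics.
\end{definition}

Orthonormal bases of $(\ker\ev_x)^\perp$ and of $\ker\ev_x$ together form an orthonormal basis of $V$. The map $\ev_x$ sends the first to an orthonormal basis of $T_xM$ and the second to zero. So the definition amounts to
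\begin{equation}\label{eq:induced}
g^{-1}=\ev(h).
\end{equation}
In particular, the next proposition applies to every induced metric.

\begin{proposition}\label{prop:Theta}
Let $(M,g)$ be a Hermitian manifold such that $g^{-1}=\sum_\alpha s_\alpha\sq$ for finitely many holomorphic vector fields $s_\alpha$. Then
\[
\Theta(g)=\frac12\sum_{\alpha,\beta}[s_\alpha,s_\beta]\sq.
\]
\end{proposition}

\begin{proof}
Put $A_{\alpha\beta}=\n_{s_\alpha}s_\beta$ and $T_{\alpha\beta}=T(s_\alpha,s_\beta)$. For $g^{-1}=\sum_\alpha s_\alpha\sq$ the definitions~\eqref{eq:raised} read
\[
S=\sum_{\alpha,\beta}\Omega(s_\alpha,\bar{s_\alpha})s_\beta\otimes\bar{s_\beta},\qquad
2Q=\sum_{\alpha,\beta}T_{\alpha\beta}\sq.
\]
The tensor $g^{-1}$ is parallel and $\n_{s_\alpha}\bar{s_\beta}=0$, so for each $\alpha$ we have, identically on $M$,
\begin{equation}\label{eq:key}
\sum_\beta A_{\alpha\beta}\otimes\bar{s_\beta}=\n_{s_\alpha}(g^{-1})=0.
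\end{equation}
We use this identity twice. First, differentiate it along $\bar{s_\alpha}$ and sum over $\alpha$. By~\eqref{eq:holomorphic} the derivatives of the first factors contribute $-S$, while $\n_{\bar{s_\alpha}}\bar{s_\beta}=\bar{A_{\alpha\beta}}$. Thus
\begin{equation}\label{eq:S}
S=\sum_{\alpha,\beta}A_{\alpha\beta}\sq.
\end{equation}

Second, applying $\mathrm{id}\otimes\bar L$ to~\eqref{eq:key} gives $\sum_\beta A_{\alpha\beta}\otimes\bar{Ls_\beta}=0$ for every complex linear bundle endomorphism $L$ of $TM$. Take $Lv=\n_vs_\alpha$ and $Lv=T(s_\alpha,v)$ and sum over $\alpha$. We get the first two of the relations
\[
\sum_{\alpha,\beta}A_{\alpha\beta}\otimes\bar{A_{\beta\alpha}}=0,\qquad
\sum_{\alpha,\beta}A_{\alpha\beta}\otimes\bar{T_{\alpha\beta}}=0,\qquad
\sum_{\alpha,\beta}A_{\beta\alpha}\otimes\bar{T_{\alpha\beta}}=0,
\]
and the third follows from the second, since $T_{\alpha\beta}=-T_{\beta\alpha}$. These three sums and their Hermitian conjugates are, up to sign, all the mixed terms in the expansion of $\sum(A_{\alpha\beta}-A_{\beta\alpha}-T_{\alpha\beta})\sq$. Therefore, by the definition of the torsion,
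\[
\sum_{\alpha,\beta}[s_\alpha,s_\beta]\sq
=\sum_{\alpha,\beta}(A_{\alpha\beta}-A_{\beta\alpha}-T_{\alpha\beta})\sq
=\sum_{\alpha,\beta}\bigl(A_{\alpha\beta}\sq+A_{\beta\alpha}\sq+T_{\alpha\beta}\sq\bigr)
=S+S+2Q.\qedhere
\]
\end{proof}

\begin{remark}
Equality~\eqref{eq:S} is not new. It is a trace of the classical formula for the curvature of a quotient of a flat bundle, usually stated through the second fundamental form~\cite[\S 0.5]{gr-ha-94}. As we recall it, induced metrics are also discussed from that point of view in Ustinovskiy's thesis~\cite{us-th}, whose text we were unable to consult.
\end{remark}


\section{Operation \# on Hermitian forms}\label{sec:sharp}

The following operation goes back to Hamilton~\cite{ha-86}, who used it for $\mf{so}(n)$. The Hermitian version for an arbitrary Lie algebra is taken from~\cite[\S 4]{us-17}.

\begin{definition}
For a complex Lie algebra $\mf g$, let $\#$ be the bilinear operation on $\mf g\otimes\bar{\mf g}$ with
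\[
(v_1\otimes\bar{v_2})\#(w_1\otimes\bar{w_2})=[v_1,w_1]\otimes\bar{[v_2,w_2]}.
\]
For $h\in\Sym^{1,1}(\mf g)$ set $h^\#:=\frac12h\#h\in\Sym^{1,1}(\mf g)$.
\end{definition}

Since $v\sq\#w\sq=[v,w]\sq$, we have
\begin{equation}\label{eq:sharp}
h^\#=\frac12\sum_{\alpha,\beta}[e_\alpha,e_\beta]\sq\qquad\text{for}\qquad h=\sum_\alpha e_\alpha\sq.
\end{equation}

\begin{lemma}\label{lemma:positive}
Let $h(t)$, $t\in[0,t_{\max})$, solve $\pd_th=h^\#$. If $h(0)$ is positive definite, then so is every $h(t)$.
\end{lemma}
\begin{proof}
Otherwise let $\tau>0$ be the first time at which positive definiteness fails. By~\eqref{eq:sharp} we have $\pd_th\ge0$ on $[0,\tau)$. Hence $h(\tau)\ge h(0)>0$, a contradiction.
\end{proof}


\section{ODE for the HCF on complex homogeneous manifolds}\label{sec:ODE}

Let $G$ be a complex Lie group, $H$ a closed complex subgroup and $M=G/H$. The infinitesimal action assigns to $v\in\mf g$ a holomorphic vector field $\ev(v)$, and by transitivity every $\ev_x\colon\mf g\to T_xM$ is onto. So we are in the setting of Section~\ref{sec:induced} with $V=\mf g$. Moreover, $[\ev(v),\ev(w)]=\pm\ev[v,w]$, where the sign depends on the convention for the bracket of $\mf g$. For either sign
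\begin{equation}\label{eq:ev_bracket}
[\ev(v),\ev(w)]\sq=\ev\bigl([v,w]\sq\bigr).
\end{equation}

\begin{theorem}[{Ustinovskiy~\cite[Theorem\,5.1]{us-17}}]\label{thm:ODE}
Let $h_0\in\Sym^{1,1}(\mf g)$ be positive definite, and let $g_0=\ev_*(h_0^{-1})$ be the metric it induces on $M=G/H$. Denote by $h(t)$, $t\in[0,t_{\max})$, the maximal solution of
\[
\begin{cases}
\pd_th=h^\#,\\
h(0)=h_0.
\end{cases}
\]
Then the metrics $g(t)=\ev_*(h(t)^{-1})\in\mc M^{\rm ind}(M)$ are defined for all $t\in[0,t_{\max})$ and form a solution of the HCF starting at $g_0$.
\end{theorem}

\begin{proof}
The metrics $g(t)$ are defined by Lemma~\ref{lemma:positive}, and $g(t)^{-1}=\ev(h(t))$ by~\eqref{eq:induced}. Fix $t$, write $h(t)=\sum_\alpha e_\alpha\sq$ and put $s_\alpha=\ev(e_\alpha)$, so that $g(t)^{-1}=\sum_\alpha s_\alpha\sq$. The map $\ev$ is linear and does not depend on time. Hence~\eqref{eq:sharp}, \eqref{eq:ev_bracket} and Proposition~\ref{prop:Theta} give
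\[
\pd_t(g^{-1})=\ev(h^\#)=\frac12\sum_{\alpha,\beta}[s_\alpha,s_\beta]\sq=\Theta(g),
\]
which is the HCF in the form~\eqref{eq:HCF_inverse}.
\end{proof}

We close with two illustrations of the splitting $\Theta=S+Q$.

\begin{example}[Complex Lie groups]
If $H$ is discrete and $\{e_\alpha\}$ is an orthonormal basis of $\mf g$, then the fields $s_\alpha$ form a frame of $TM$, and~\eqref{eq:key} forces $\n_{s_\alpha}s_\beta=0$. Thus $S=0$ and $[s_\alpha,s_\beta]=-T(s_\alpha,s_\beta)$. Only one of the three orthogonal terms in~\eqref{eq:bracket} is present.
\end{example}

\begin{example}[Diagonal Hopf manifolds]
Let $M=(\C^n\setminus\{0\})/\Z$, $n\ge2$, where the generator acts by $z\mapsto\lambda z$ with $|\lambda|>1$ (compare~\cite[Example\,5.3]{us-17}). Take $G=GL(n,\C)$ and $h_0=\sum_{i,j}E_{ij}\sq$, where $E_{ij}$ are the matrix units. Then $g_0^{i\bar j}=|z|^2\delta_{ij}$. From $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj}$ we get $h_0^\#=nh_0-I\sq$, where $I$ is the identity matrix. On the other hand, for this conformally flat metric one finds directly
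\[
S^{i\bar j}=(n-1)|z|^2\delta_{ij},\qquad Q^{i\bar j}=|z|^2\delta_{ij}-z_i\bar{z_j}.
\]
Both terms are non-zero, and their sum is $\ev(h_0^\#)$, as Proposition~\ref{prop:Theta} predicts. Since $I$ is central, the ODE is solved by $h(t)=(h_0-tI\sq)/(1-nt)$, and the HCF by
\[
g^{i\bar j}(t)=\frac{|z|^2\delta_{ij}-t\,z_i\bar{z_j}}{1-nt},\qquad 0\le t<\frac1n.
\]
\end{example}


\end{document}
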